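\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\cEnd}{{\mathcal E}nd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand\name[1]{{\sc #1\/}}

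\title[Bundles from modules of constant Jordan type]{Vector bundles from modules of constant Jordan type via Atiyah classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elementary abelian $p$-group of rank $r\geq 2$ with $p$ odd.
Benson and Pevtsova attached vector bundles $\cF_1(M),\dots,\cF_p(M)$ on $\PP^{r-1}$
to every $kE$-module $M$ of constant Jordan type. They showed that every Frobenius
pullback is $\cF_1(M)$ for some $M$ of stable type $[1]^s$, and that only bundles
satisfying certain congruences on Chern numbers can arise in this way.
Here we settle the realization problem for these modules: the bundles which arise are
exactly the Frobenius pullbacks. This remains true for all modules without Jordan blocks of length two.

The main step is a formula for the Atiyah class of $\cF_l(M)$. It is obtained by grading the
operators which commute with a Jordan matrix by weight.
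The same formula proves the conjecture of Carlson, Friedlander and Pevtsova that, for $p\geq5$,
a module of stable constant Jordan type $[2][1]^j$ must have $j\geq r-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of odd characteristic $p$ and let
$E=\langle g_1,\dots,g_r\rangle$ be an elementary abelian $p$-group of rank $r\geq 2$.
We put $X_j:=g_j-1\in kE$ and, for $\alpha\in k^r$, we put $X_\alpha:=\sum_j\alpha_jX_j$.
A finite dimensional $kE$-module $M$ has {\em constant Jordan type}
$[p]^{a_p}\cdots[1]^{a_1}$ if for every $\alpha\neq0$ the operator $X_\alpha$ has exactly $a_l$
Jordan blocks of length $l$ on $M$. Omitting the blocks of length $p$ gives the {\em stable} type.

These modules were introduced in 2008 by \name{Carlson}, \name{Friedlander} and
\name{Pevtsova} (\cite{CFP}). \name{Friedlander} and \name{Pevtsova} (\cite{FP}) then showed that
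they give rise to vector bundles. In 2012, \name{Benson} and \name{Pevtsova} (\cite{BP}) defined
bundles $\cF_l(M)$ of rank $a_l$ on $\PP^{r-1}$ and studied which bundles occur as $\cF_1(M)$ for
$M$ of stable type $[1]^s$. In characteristic two all of them do. In odd characteristic they
realized every Frobenius pullback, and they proved that the Chern numbers
$c_1,\dots,c_{p-2}$ of $\cF_1(M)$ are always divisible by $p$. Many bundles lie between these two
bounds, and we know of no later work which narrows the gap.
See \cite{Book} and \cite{BC} for accounts of the subject.

A second question concerns the Jordan types themselves. It was conjectured in \cite{CFP} that
for $p\geq5$ there is no module of stable constant Jordan type $[2][1]^j$ with $j\leq r-2$.
\name{Benson} excluded $j=0$ in \cite{B1}. In \cite{B2} he used Chern classes to exclude
the range $j+2\leq\min\{r-1,p-2\}$.

Our approach is related to modular invariant theory. In his proof of Shank's conjecture,
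\name{Wehlau} (\cite{W}) showed that the $C_p$-invariants in a tensor product of two
Jordan blocks are reductions of classical transvectants. He also showed that each of them lies exactly as deep in its
Jordan block as it does in characteristic zero, unless it is a transfer. The operators $X_\beta$
commute with $X_\alpha$, so they are invariants in $M\otimes M^*$ for the cyclic group generated by
$1+X_\alpha$. They are also the derivatives of $X_\alpha$ with respect to $\alpha$. Sorting them by
weight, which matches their order as covariants, therefore tells us how a Jordan basis of $M$ moves with $\alpha$.

Here we use this grading to compute the Atiyah class of $\cF_l(M)$ in terms of the two neighbouring bundles
$\cF_{l\pm1}(M)$. We also show that a vector bundle on projective space which has any connection
at all is a Frobenius pullback. Together these results solve the first problem
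for every odd $p$ (Theorem~\ref{main}). The formula also proves the conjecture, in a stronger form
(Theorem~\ref{conj proved}). We finish with some applications.

\section{Preliminaries}

\subsection{The bundles $\cF_l(M)$}
We write $\PP:=\PP^{r-1}$, with coordinates $x_1,\dots,x_r$, and we let $F:\PP\to\PP$ be the
Frobenius map given by $x_j\mapsto x_j^p$. A {\em Frobenius pullback} is a bundle isomorphic to
$F^*\cG$ for some vector bundle $\cG$.

Let $M$ have constant Jordan type. Put $\cM:=M\otimes\cO_\PP$ and
$\theta:=\sum_jX_j\otimes x_j:\cM\to\cM(1)$. We write $\im\theta^m$ for the image of $\cM(-m)\to\cM$ and define
$$\cF_l=\cF_l(M):=\frac{\Ker\theta\cap\im\theta^{l-1}}{\Ker\theta\cap\im\theta^{l}}\ .$$
Each power of $\theta$ has constant rank. Hence the kernels, images and intersections appearing
here are subbundles of $\cM$ and their formation commutes with passage to fibres. In particular
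$\cF_l$ is locally free of rank $a_l$ (\cite[Proposition~2.1]{BP}). We put $\cF_0:=0$.

The Heller shift $\Omega M$ again has constant Jordan type, with the non-projective block lengths $l$ replaced by $p-l$.
By \cite[Theorem~3.2]{BP}, for $1\leq l\leq p-1$ we have
\begin{equation}\label{heller}
\cF_l(\Omega M)\cong\cF_{p-l}(M)(-l)\quad\text{and so}\quad \cF_l(\Omega^2M)\cong\cF_l(M)(-p)\ .
\end{equation}

\subsection{Atiyah classes}
We write $\Omega^m$ for the sheaf of $m$-forms on $\PP$.
Let $\cF$ be a vector bundle and choose connections $\nabla_i$ on the members $U_i$ of an affine open cover.
The cocycle $\nabla_j-\nabla_i$ represents the {\em Atiyah class}
$\at(\cF)\in H^1(\PP,\cEnd\,\cF\otimes\Omega^1)$ of \cite{A}. This class vanishes if and only if
$\cF$ has a global connection. We do not require connections to be integrable.

Put $h:=\at(\cO(1))$. Then $\at(\cF(n))=\at(\cF)+nh$, where we write $h$ for $\mathrm{id}\otimes h$.
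In every characteristic $\oplus_mH^m(\PP,\Omega^m)=k[h]/(h^r)$.

\section{The Problem and the Conjecture}

The following is \cite[Theorems~1.1 and 1.2]{BP}.

\begin{theorem}[Benson--Pevtsova]\label{BP}
If $\cG$ is a vector bundle of rank $s$ on $\PP$, then $F^*\cG\cong\cF_1(M)$ for some module $M$ of stable
constant Jordan type $[1]^s$. For any module $M$ of this stable type, $p$ divides $c_m(\cF_1(M))$ for $1\leq m\leq p-2$.
\end{theorem}

The {\em realization problem} is to determine exactly which bundles are of the form $\cF_1(M)$ with
$M$ of stable type $[1]^s$. We will use only the first assertion of Theorem~\ref{BP}.

Let $J$ be the radical of $kE$. The module $kE/J^2$ has constant Jordan type $[2][1]^{r-1}$.
The conjecture of \cite[\S9]{CFP} says that, for $p\geq5$, the exponent $r-1$ cannot be lowered
however many blocks of length $p$ are allowed. The restriction on $p$ is needed, since for
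$p=3$ the module $\Omega k$ has stable type $[2]$.

\section{Covariants of a Pair of Jordan Blocks}\label{covariants}

Let $V_l:=k[t]/(t^l)$ for $1\leq l\leq p$, with a generator of $C_p$ acting by $1+t$.
We give $t^n\in V_l$ the {\em weight} $2n-l+1$. This grades each space $\Hom_k(V_l,V_m)$, and $t$ has weight $2$.

The $C_p$-invariants in $\Hom_k(V_l,V_m)\cong V_l\otimes V_m$ are the maps commuting with $t$.
They have a basis consisting of the maps $1\mapsto t^n$ with $\max\{0,m-l\}\leq n\leq m-1$.
The weights of these maps are
$$|l-m|,\ |l-m|+2,\ \dots,\ l+m-2\ .$$
These are the orders of the transvectants of two binary forms of degrees $l-1$ and $m-1$.
By \cite[\S9]{W}, the invariants corresponding to a transvectant of order $d$ have length $d+1$ (that is, they lie in the
socle of a block of length $d+1$), unless they are transfers. We need only the cases $d=0$ and $d=1$,
and we need them with explicit coefficients, so we verify them directly.

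The invariants of weight $0$ are the multiples of the identity maps of the $V_l$. Those of weight $1$ are the multiples of
$$\iota_l:V_l\to V_{l+1},\ t^n\mapsto t^{n+1}\qquad\text{and}\qquad\pi_l:V_{l+1}\to V_l,\ t^n\mapsto t^n\ .$$
We define linear maps of weight $-1$ by
$$\iota^\flat_l:V_l\to V_{l+1},\ t^n\mapsto(n-l)t^n\qquad\text{and}\qquad
\pi^\flat_l:V_{l+1}\to V_l,\ t^n\mapsto nt^{n-1}\ .$$
Evaluating on the basis vectors gives
\begin{equation}\label{flat}
[\iota^\flat_l,t]=\iota_l\qquad\text{and}\qquad[\pi^\flat_l,t]=\pi_l\ .
\end{equation}

Now let $W=\oplus_{l=1}^pV_l\otimes F_l$, where the $F_l$ are modules over a commutative $k$-algebra.
An endomorphism of $W$ is a matrix of {\em blocks}, and we call the component from
$V_l\otimes F_l$ to $V_m\otimes F_m$ its $(l,m)$ block. If the endomorphism commutes with $t$, then its
$(l,m)$ block has only components of weight at least $|l-m|$.

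\begin{lemma}\label{negative}
Let $\Xi$ be an endomorphism of $W$ all of whose components have negative weight, and suppose that $[\Xi,t]$ commutes with $t$.
Then $\Xi=\Xi_{-2}+\Xi_{-1}$, where $\Xi_{-2}$ has weight $-2$ and vanishes outside the $(p,p)$ block, and
$$\Xi_{-1}=\sum_l\bigl(\iota^\flat_l\otimes u_l+\pi^\flat_l\otimes v_l\bigr)$$
for some maps $u_l:F_l\to F_{l+1}$ and $v_l:F_{l+1}\to F_l$.
\end{lemma}

\begin{proof}
No invariant has negative weight. Hence $Z\mapsto[Z,t]$ is injective on the components of negative weight in each block.
If $\Xi_w$ is the component of weight $w$, then $[\Xi_w,t]$ is an invariant of weight $w+2$. Thus $\Xi_w=0$ for $w\leq-3$.

Next, $[\Xi_{-2},t]=\sum_l\mathrm{id}\otimes y_l$ for some endomorphisms $y_l$ of $F_l$. Taking the trace over $V_l$ of the
$(l,l)$ block gives $l\,y_l=0$. So $y_l=0$ for $l<p$, and $\Xi_{-2}$ vanishes outside the $(p,p)$ block.

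Finally, $[\Xi_{-1},t]=\sum_l(\iota_l\otimes u_l+\pi_l\otimes v_l)$ for some $u_l$ and $v_l$. Now (\ref{flat}) determines $\Xi_{-1}$.
\end{proof}

The exceptional block arises because the identity of $V_l$ is a transfer exactly when $l=p$.

\section{Outline of the Proof}

Locally on $\PP$ we choose a Jordan basis for $\theta$ and express the trivial connection of $\cM$ in this basis.
Its commutator with $\theta$ is a combination of the $X_j$, and so it is an invariant.
By Lemma~\ref{negative} the connection lowers weights by at most one, away from the blocks of length $p$,
and the part which lowers weights links only blocks of adjacent lengths. Comparing two local Jordan bases then expresses
$\at(\cF_l)$ through $\cF_{l-1}$ and $\cF_{l+1}$. This computation is an analogue of \name{Griffiths}' formula for the curvature of
Hodge bundles (\cite{G}).

If $\cF_2=0$, the formula shows that $\cF_1$ has a connection. We have no control over its curvature at this point, so we
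modify it to one for which Cartier descent applies. If $l\geq2$, each of the $l$ layers of a block gives its own formula.
The difference of two of these expresses the class $h$ through $\cF_{l\pm1}$. When $\cF_l$ is a line bundle,
the fact that $h^{r-1}\neq0$ then forces one of its neighbours to have rank at least $r-1$.

The following example shows both formulas in the smallest case.

\begin{example}
Let $M=kE/J^2$ and $p\geq5$. Then $\cF_2=\cO(-1)$ and $\cF_1=\cT(-1)$, where $\cT$ is the tangent bundle
(\cite[\S2]{BP}). The operator $X_\beta$ carries the generator of the block of length two to $X_\beta\in J/J^2$.
Modulo $X_\alpha$, this is the tautological map $v:\cF_2\to\cF_1\otimes\Omega^1$. The bundle $\Ker\theta=(J/J^2)\otimes\cO$ is the Euler
extension of $\cF_1$ by $\cF_2$, and it gives a class $\xi\in H^1(\cHom(\cF_1,\cF_2))$. Theorem~\ref{formula} below reads
$$\at(\cF_1)=v\xi,\qquad\at(\cF_2)=-\xi v,\qquad h=\xi v\ .$$
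Taking traces gives $c_1(\cF_1)\equiv1$ and $c_1(\cF_2)\equiv-1$ modulo $p$, as it should.
\end{example}

\section{Explicit Decompositions}

Throughout this section $M$ has constant Jordan type.

\subsection{Local Jordan bases}
Put
$$\cW:=\bigoplus_{l=1}^p\bigoplus_{n=0}^{l-1}\cW_{l,n}\quad\text{where}\quad\cW_{l,n}:=\cF_l(l-1-n)\ ,$$
and give $\cW_{l,n}$ the weight $2n-l+1$. Let $\theta_0:\cW\to\cW(1)$ map $\cW_{l,n}$ identically onto
$\cW_{l,n+1}(1)$ for $n<l-1$, and let it be zero on $\cW_{l,l-1}$.

Cover $\PP$ by affine open sets $U_i$, on each of which some coordinate does not vanish.
The map $\theta^{l-1}$ induces a surjection $\Ker\theta^l\to\cF_l(l-1)$. Choose a splitting $s_l$ of it over $U_i$.
The twists of the maps $\theta^ns_l$ together define
$$\varphi_i:\cW|_{U_i}\to\cM|_{U_i}\quad\text{with}\quad\theta\varphi_i=\varphi_i\theta_0\ .$$
On each fibre this is the usual construction of a Jordan basis, so $\varphi_i$ is an isomorphism.
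Suppose that $x_c$ does not vanish on $U_i$. Trivializing $\cO(1)$ by $x_c$ identifies $\cW|_{U_i}$ with
$\oplus_lV_l\otimes\cF_l$, and $\theta_0/x_c$ with $t$. Thus Section~\ref{covariants} applies.

The transition map $g_{ij}:=\varphi_i^{-1}\varphi_j$ commutes with $\theta_0$. Its component of weight $0$ is the identity,
since the two choices of $s_l$ split the same surjection. Hence
\begin{equation}\label{transition}
g_{ij}=1+\eta_{ij}+(\text{terms of weight at least }2)
\end{equation}
where $\eta_{ij}$ is a \v Cech cocycle of weight $1$. Its blocks are
$\iota_l\otimes\xi_l$ and $\pi_l\otimes\zeta_l$. They carry $\cW_{l,n}$ to $\cW_{l+1,n+1}$ and $\cW_{l+1,n}$ to $\cW_{l,n}$ respectively.
Keeping track of the twists, we obtain classes
$$\xi_l\in H^1\bigl(\cHom(\cF_l,\cF_{l+1})\bigr),\qquad\zeta_l\in H^1\bigl(\cHom(\cF_{l+1},\cF_l)(-1)\bigr)\ .$$

\subsection{The trivial connection}
Let $d$ be the trivial connection on $\cM=M\otimes\cO$ and put $\nabla_i:=\varphi_i^{-1}d\,\varphi_i$.
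Decomposing by weights, we write
$$\nabla_i=\nabla_i^0+\sum_{w\neq0}\Xi_{i,w}\ .$$
Here $\nabla_i^0$ is a connection which preserves weights and $\Xi_{i,w}$ is $\cO$-linear of weight $w$.

On $U_i$ we have $\theta/x_c=\sum_j(x_j/x_c)X_j$, and so
$$[\nabla_i,t]=\varphi_i^{-1}\Bigl(\sum_jX_j\,d(x_j/x_c)\Bigr)\varphi_i\ .$$
This commutes with $t$ because the $X_j$ commute with one another. So do its components of weight at most $1$, whose sum
is $[\sum_{w<0}\Xi_{i,w},t]$. Lemma~\ref{negative} therefore applies to the coefficient of each basic $1$-form.
We conclude that $\Xi_{i,w}=0$ for $w\leq-3$, that $\Xi_{i,-2}$ vanishes outside the $(p,p)$ block, and that
$\Xi_{i,-1}$ has blocks $\iota_l^\flat\otimes u_l$ and $\pi_l^\flat\otimes v_l$.
These carry $\cW_{l,n}$ to $\cW_{l+1,n}\otimes\Omega^1$ and $\cW_{l+1,n}$ to $\cW_{l,n-1}\otimes\Omega^1$ respectively. Thus over $U_i$ we have maps
$$u_l:\cF_l\to\cF_{l+1}(1)\otimes\Omega^1,\qquad v_l:\cF_{l+1}\to\cF_l\otimes\Omega^1\ .$$

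\begin{theorem}\label{formula}
Let $1\leq l\leq p-2$. Then $u_l$ and $v_l$ are defined on all of $\PP$, and in
$H^1(\cEnd\,\cF_l\otimes\Omega^1)$ we have
\begin{equation}\label{atiyah}
\at(\cF_l)=\zeta_lu_l+l\,v_l\xi_l-(l-1)\,\xi_{l-1}v_{l-1}\ .
\end{equation}
If moreover $l\geq2$, then
\begin{equation}\label{hyperplane}
h=\zeta_lu_l-v_l\xi_l+\xi_{l-1}v_{l-1}-u_{l-1}\zeta_{l-1}\ .
\end{equation}
\end{theorem}

\begin{proof}
Write $g:=g_{ij}$ and $\eta:=\eta_{ij}$. We compare weights in the equation $\nabla_j=g^{-1}\nabla_ig$.

Both $g$ and $g^{-1}$ commute with $t$, and $\Xi_{i,-2}$ lies in the $(p,p)$ block. Hence the $(l,m)$ block of
$g^{-1}\Xi_{i,-2}\,g$ has only components of weight at least $(p-l)+(p-m)-2$. This number is positive for the blocks
$(l,l)$, $(l,l+1)$ and $(l+1,l)$ with $l\leq p-2$. So $\Xi_{i,-2}$ plays no part in weights $-1$ and $0$ of these blocks.
By (\ref{transition}), $g^{-1}\nabla_i^0g-\nabla_i^0$ has only components of positive weight.

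In weight $-1$ we find that $\Xi_{j,-1}$ and $\Xi_{i,-1}$ agree on the blocks $(l,l+1)$ and $(l+1,l)$.
Since $\iota_l^\flat$ and $\pi_l^\flat$ are non-zero, the maps $u_l$ and $v_l$ are global.
In weight $0$ we find that
\begin{equation}\label{weight0}
\nabla_j^0-\nabla_i^0=\Xi_{i,-1}\,\eta-\eta\,\Xi_{i,-1}\quad\text{on the $(l,l)$ block.}
\end{equation}

The component of $\nabla_i^0$ from $\cW_{l,n}$ to itself is a connection on $\cW_{l,n}|_{U_i}$.
So the corresponding component of the left side of (\ref{weight0}) represents
$\at(\cW_{l,n})=\at(\cF_l)+(l-1-n)h$. To compute the right side we follow $t^n\in V_l$ to a neighbouring block and back:
\begin{align*}
\pi_l^\flat\iota_l(t^n)&=(n+1)t^n, & \iota_{l-1}^\flat\pi_{l-1}(t^n)&=(n-l+1)t^n,\\
\pi_l\iota_l^\flat(t^n)&=(n-l)t^n, & \iota_{l-1}\pi_{l-1}^\flat(t^n)&=nt^n\ .
\end{align*}
Therefore, for $0\leq n\leq l-1$,
\begin{align*}
\at(\cF_l)+(l-1-n)h={}&(l-n)\,\zeta_lu_l+(n+1)\,v_l\xi_l\\
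&-n\,\xi_{l-1}v_{l-1}-(l-1-n)\,u_{l-1}\zeta_{l-1}\ .
\end{align*}
Taking $n=l-1$ gives (\ref{atiyah}). Subtracting this from the case $n=l-2$ gives (\ref{hyperplane}).
\end{proof}

\section{Connections on Projective Space}

Cartier's theorem (\cite[Theorem~5.1]{K}) says that a quasi-coherent sheaf on a smooth variety which has an integrable connection of
$p$-curvature zero is the Frobenius pullback of its sheaf of horizontal sections. On projective space
we can drop both conditions on the connection, if we ask only for the underlying bundle.

The proof lifts the Lie algebra of the diagonal torus through a nilpotent ideal. That step is the standard lifting
of tori in restricted Lie algebras (see \cite[Chapter~2]{SF}), and we include the argument. For a related use of the torus in
characteristic zero see \name{Biswas}, \name{Dey} and \name{Poddar} (\cite{BDP}).

\begin{theorem}\label{descent}
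A vector bundle $\cF$ on $\PP$ which has a connection is a Frobenius pullback.
\end{theorem}

\begin{proof}
Let $S:=k[x_1,\dots,x_r]$ and $\Gamma:=\oplus_{n\in\Z}H^0(\PP,\cF(n))$. Since $r\geq2$, this is a finitely generated torsion-free graded $S$-module.
It is the module of sections of the pullback of $\cF$ to $\mathbb A^r\setminus\{0\}$. Pulling back the connection gives operators
$\nabla_1,\dots,\nabla_r$ of degree $-1$ on $\Gamma$ with $[\nabla_j,x_i]=\delta_{ij}$. Put $D_j:=x_j\nabla_j$.
The Euler vector field is tangent to the fibres over $\PP$, so $\sum_jD_j$ acts on $\Gamma_n$ as multiplication by $n$.

Let $N$ be the span of the homogeneous $S$-linear endomorphisms of $\Gamma$ of negative degree. The degrees of non-zero
endomorphisms are bounded below, so $N$ is a nilpotent algebra. Hence so is $SN$. Let $\fa$ be the degree $0$ part of $SN$.
It is a finite dimensional nilpotent algebra of $S$-linear operators.

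The operators $[\nabla_i,\nabla_j]$ and $\nabla_j^p$ commute with $x_1,\dots,x_r$, and so they lie in $N$. In the same way $[\nabla_j,N]\subseteq N$. Therefore
\begin{equation}\label{mod a}
\begin{gathered}
{}[D_j,\fa]\subseteq\fa,\qquad[D_i,D_j]=x_ix_j[\nabla_i,\nabla_j]\in\fa,\\
D_j^p-D_j=x_j^p\nabla_j^p\in\fa\ .
\end{gathered}
\end{equation}
The last equality is the identity $D_j(D_j-1)\cdots(D_j-p+1)=x_j^p\nabla_j^p$.

We claim that there are commuting operators $D_j'\in D_j+\fa$ with $(D_j')^p=D_j'$.
Suppose that $D_1',\dots,D_{j-1}'$ have been found. The operators $\ad D_i'$ with $i<j$ commute and equal their own $p$th powers,
so they are simultaneously diagonalizable on $kD_j+\fa$. By (\ref{mod a}) they map this space into $\fa$.
Thus the component $D$ of $D_j$ in their common kernel lies in $D_j+\fa$.

By Jacobson's formula for the $p$th power of a sum and (\ref{mod a}), the operator $b:=D^p-D$ lies in $\fa$.
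Since $b$ commutes with $D$, we have
$$D^{p^m}=D+b+b^p+\dots+b^{p^{m-1}}\ .$$
For large $m$ this is independent of $m$, and we take it to be $D_j'$.
It lies in $D_j+\fa$, equals its own $p$th power and commutes with $D_1',\dots,D_{j-1}'$. This proves the claim.

Write $D_j'=x_j\nabla_j+b_j$ with $b_j\in\fa$. On $\Gamma/x_j\Gamma$ the operator $D_j'$ acts as the nilpotent operator $b_j$.
It also equals its own $p$th power, so it acts there as zero. We may therefore define $\nabla_j':=x_j^{-1}D_j'$ on $\Gamma$.
These operators have degree $-1$ and satisfy $[\nabla_j',x_i]=\delta_{ij}$. The equalities in (\ref{mod a}) hold for them too.
Since $\Gamma$ is torsion-free, we get $[\nabla_i',\nabla_j']=0$ and $(\nabla_j')^p=0$. By Cartier's theorem on $\mathbb A^r$,
$$\Gamma\cong S\otimes_{k[x_1^p,\dots,x_r^p]}\Gamma'\quad\text{where}\quad\Gamma':=\bigcap_j\Ker\nabla_j'\ .$$

The operator $\sum_jD_j'$ kills $\Gamma'$. On $\Gamma_n$ it is $n$ plus the nilpotent operator $\sum_jb_j$, and this is invertible unless $p$ divides $n$.
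Thus the graded module $\Gamma'$ is concentrated in degrees divisible by $p$. Dividing its degrees by $p$, we obtain a coherent sheaf $\cG$ on $\PP$ with
$F^*\cG\cong\cF$. As $F$ is faithfully flat, $\cG$ is locally free.
\end{proof}

\section{The Main Theorems}

We can now solve the realization problem.

\begin{theorem}\label{main}
Let $p$ be odd and let $\cF$ be a vector bundle of rank $s$ on $\PP^{r-1}$. The following are equivalent.
\begin{enumerate}
\item $\cF\cong\cF_1(M)$ for a module $M$ of stable constant Jordan type $[1]^s$.
\item $\cF\cong\cF_1(M)$ for a module $M$ of constant Jordan type with no blocks of length $2$.
\item $\cF$ has a connection.
\item $\cF$ is a Frobenius pullback.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $p>2$, (1) implies (2). Assume (2). Then $\cF_2=0$, so $u_1$ and $v_1$ vanish.
As $1\leq p-2$, we may apply (\ref{atiyah}) with $l=1$. It gives $\at(\cF_1)=0$, which is (3).
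Theorem~\ref{descent} shows that (3) implies (4), and Theorem~\ref{BP} shows that (4) implies (1).
\end{proof}

For the conjecture we need one more observation.

\begin{lemma}\label{rank}
Let $\cH$ be a vector bundle on $\PP$, let $\tau\in H^1(\cH)$ and let $\sigma:\cH\to\Omega^1$ be a map with $\sigma_*\tau\neq0$.
Then $\rank\cH\geq r-1$.
\end{lemma}

\begin{proof}
The class $\sigma_*\tau$ is a non-zero multiple of $h$, so its $(r-1)$st power is non-zero.
That power is the image of $\tau^{r-1}\in H^{r-1}(\cH^{\otimes(r-1)})$ under the map
$\sigma\wedge\dots\wedge\sigma:\cH^{\otimes(r-1)}\to\Omega^{r-1}$. This map factors through $\Lambda^{r-1}\cH$, which is therefore non-zero.
\end{proof}

\begin{theorem}\label{conj proved}
Let $M$ have constant Jordan type and suppose that $a_l=1$ for some $l$ with $2\leq l\leq p-2$. Then
$$\max\{a_{l-1},a_{l+1}\}\geq r-1\ .$$
In particular, if $p\geq5$ and $M$ has stable constant Jordan type $[2][1]^j$, then $j\geq r-1$.
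\end{theorem}

\begin{proof}
Since $\cF_l$ is a line bundle, (\ref{hyperplane}) is an equation in $H^1(\Omega^1)$. At least one of the four terms on its right side is non-zero.
Each term has the form $\sigma_*\tau$, where $\tau$ is one of $\zeta_l$, $\xi_l$, $\xi_{l-1}$, $\zeta_{l-1}$ and $\sigma$ is composition with the accompanying $u$ or $v$.
The bundle $\cH$ in which $\tau$ takes its values is a twist of $\cF_{l\pm1}$ or of its dual. So the first assertion follows from Lemma~\ref{rank}.
For the second, take $l=2$ and note that $a_3=0$ because $3<p$.
\end{proof}

The bound is attained for every $l$ by $kE/J^l$, which has $a_l=1$, $a_{l-1}=r-1$ and $a_{l+1}=0$.

\section{Applications}

\subsection{Chern numbers and splitting types}
The map $F^*$ multiplies the $m$th Chern number by $p^m$. It also multiplies by $p$ the degrees of the summands on a line,
since $F$ carries each line onto a line by a map of degree $p$. So Theorem~\ref{main} sharpens the second assertion of Theorem~\ref{BP} as follows.

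\begin{corollary}
Suppose that $M$ has constant Jordan type with no blocks of length $2$. Then $p^m$ divides $c_m(\cF_1(M))$ for every $m\geq1$.
On every line, $\cF_1(M)$ is a sum of line bundles whose degrees are divisible by $p$.
\end{corollary}

In particular, if $\cF_1(M)$ has rank two and $r\geq3$, then $p^2$ divides $c_1^2-4c_2$. This number is $-4$ for the twists of a null correlation bundle and
$-15$ for the twists of the Horrocks--Mumford bundle. So none of these bundles is $\cF_1(M)$ for such an $M$, for any odd $p$.
For the Horrocks--Mumford bundle, stable type $[1]^2$ and $p\geq7$ this was shown in \cite[\S5]{BP}.
Chern numbers alone cannot decide the question: on $\PP^1$ the bundle $\cO(1)\oplus\cO(-1)$ has $c_1=0$ and is not realized.

\subsection{The stable types $[p-1]^b[1]^a$}

\begin{corollary}
Let $p\geq5$. A pair of bundles $(\cF,\cF')$ is of the form $(\cF_1(M),\cF_{p-1}(M))$ for a module $M$ of stable constant Jordan type $[p-1]^b[1]^a$
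if and only if $\cF$ and $\cF'(-1)$ are Frobenius pullbacks, of ranks $a$ and $b$.
\end{corollary}

\begin{proof}
For such an $M$, neither $M$ nor $\Omega M$ has blocks of length $2$. By (\ref{heller}), $\cF_1(\Omega M)\cong\cF_{p-1}(M)(-1)$.
So the condition is necessary by Theorem~\ref{main}. Conversely, use Theorem~\ref{BP} to realize $\cF$ by $M'$ and $\cF'(-1)$ by $M''$, and take $M=M'\oplus\Omega^{-1}M''$.
\end{proof}

\subsection{Functorial descent}
The proof of Theorem~\ref{descent} involves choices. For the stable types $[1]^s$ and $p\geq5$ they can be avoided, and so morphisms descend as well.

\begin{proposition}
Let $p\geq5$. There is a functor $\cG$ from modules of stable constant Jordan type $[1]^s$, $s\geq0$, to vector bundles on $\PP$
such that $\cF_1\cong F^*\circ\cG$.
\end{proposition}

\begin{proof}
Here $\Ker\theta\cap\im\theta=\im\theta^{p-1}$, and we regard $\cF_1$ as a subbundle of $\cM/\im\theta$.
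On the chart $x_1\neq0$ write $t=X_1+\sum_{j\geq2}z_jX_j$ and $\partial_j=\partial/\partial z_j$. The other charts are treated in the same way.
Note that $\partial_j(\im t^m)\subseteq\im t^{m-1}$.

Let $a$ be a local section of $\Ker t$. Then $X_ja=-t\,\partial_ja$ lies in $\Ker t\cap\im t$, so locally $X_ja=t^{p-1}b$ for some $b$. The section
$$a':=\partial_ja+t^{p-2}b$$
lies in $\Ker t$ and is congruent to $\partial_ja$ modulo $\im t$. If $a\in\im t^{p-1}$ then $\partial_ja\in\im t$.
Hence $d$ induces a connection $\nabla$ on $\cF_1$, natural in $M$, with $\nabla_j[a]=[a']$.
We have $\partial_ia'\equiv\partial_i\partial_ja$ modulo $\im t^{p-3}$, and $p-3\geq1$. So $\nabla$ is integrable.

Applying $\partial_j$ to the equation $X_ja=t^{p-1}b$ gives $X_ja'=t^{p-1}\partial_jb$. We may therefore repeat the construction with the pair $(a',\partial_jb)$.
After $p$ steps we find that $\nabla_j^p[a]$ is represented by
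$$\partial_j^pa+\sum_{e+f=p-1}\partial_j^e\bigl(t^{p-2}\partial_j^fb\bigr)=\bigl((\ad\partial_j)^{p-1}t^{p-2}\bigr)b\ .$$
This is zero because $t^{p-2}$ has degree at most $p-2$ in $z_j$. So the $p$-curvature vanishes.
By Cartier's theorem we may take $\cG(M)$ to be the sheaf of horizontal sections.
\end{proof}

\subsection{Line bundles}
The hypothesis on blocks of length $2$ in Theorem~\ref{main} cannot be dropped. For line bundles we can say exactly what happens without it.

\begin{proposition}
Let $1\leq l\leq p-1$ and $n\in\Z$. There is a module $M$ of constant Jordan type with $\cF_l(M)\cong\cO(n)$.
If $l=1$ and $p$ does not divide $n$, then every such module has at least $r-1$ blocks of length $2$.
\end{proposition}

\begin{proof}
Let $V$ be the span of $X_1,\dots,X_r$, put $m:=l-1$ and let $0\leq c\leq m$. Start with the $kE$-module
$S^c(V^*)\otimes\bigoplus_{i=0}^mS^i(V)$, on which $V$ acts by multiplication on the second factor.
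Factor out the kernel of the contraction $S^c(V^*)\otimes S^m(V)\to S^{m-c}(V)$ in the last layer.
The resulting module $M$ has a compatible action of $\mathrm{GL}(V)$, and so it has constant Jordan type.

On $M$ we have $X_\alpha^{m+1}=0$ and
$$X_\alpha^m(f\otimes1)=\frac{m!}{(m-c)!}\,f(\alpha)\,X_\alpha^{m-c}\in S^{m-c}(V)\ .$$
The coefficient is non-zero because $m<p$. Thus $\cF_l(M)=\im\theta^m\cong\cO(c-m)$, and we have realized $\cO(n)$ for $1-l\leq n\leq0$.
Applying the same construction to $p-l$ and using (\ref{heller}), we realize $\cO(n)$ for $1-p\leq n\leq-l$.
Even Heller shifts then give all $n$.

For the second assertion, (\ref{atiyah}) gives $nh=\zeta_1u_1+v_1\xi_1$. One of the two terms is non-zero, and Lemma~\ref{rank} gives $a_2\geq r-1$.
\end{proof}

We do not know whether every bundle of higher rank is $\cF_1(M)$ for some module $M$ of constant Jordan type when blocks of length $2$ are allowed.

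\begin{thebibliography}{99}

\bibitem{A} M.~F. Atiyah, {\em Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.

\bibitem{BC} S. Baland and K. Chan, {\em Modules of constant Jordan type, pullbacks of bundles and generic kernel filtrations}, arXiv:1504.01994.

\bibitem{B1} D.~J. Benson, {\em Modules of constant Jordan type with one non-projective block}, Algebr. Represent. Theory {\bf 13} (2010).

\bibitem{B2} D.~J. Benson, {\em Modules of constant Jordan type with small non-projective part}, Algebr. Represent. Theory {\bf 16} (2013).

\bibitem{Book} D.~J. Benson, {\em Representations of elementary abelian $p$-groups and vector bundles}, Cambridge Tracts in Mathematics 208, Cambridge University Press, 2017.

\bibitem{BP} D.~J. Benson and J. Pevtsova, {\em A realization theorem for modules of constant Jordan type and vector bundles}, Trans. Amer. Math. Soc. {\bf 364} (2012); arXiv:1007.3827.

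\bibitem{BDP} I. Biswas, A. Dey and M. Poddar, {\em Equivariant principal bundles and logarithmic connections on toric varieties}, Pacific J. Math. {\bf 280} (2016).

\bibitem{CFP} J.~F. Carlson, E.~M. Friedlander and J. Pevtsova, {\em Modules of constant Jordan type}, J. Reine Angew. Math. {\bf 614} (2008); arXiv:0707.3845.

\bibitem{FP} E.~M. Friedlander and J. Pevtsova, {\em Constructions for infinitesimal group schemes}, Trans. Amer. Math. Soc. {\bf 363} (2011).

\bibitem{G} P.~A. Griffiths, {\em Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES {\bf 38} (1970), 125--180.

\bibitem{K} N.~M. Katz, {\em Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES {\bf 39} (1970), 175--232.

\bibitem{SF} H. Strade and R. Farnsteiner, {\em Modular Lie algebras and their representations}, Marcel Dekker, 1988.

\bibitem{W} D.~L. Wehlau, {\em Invariants for the modular cyclic group of prime order via classical invariant theory}, J. Eur. Math. Soc. {\bf 15} (2013).

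\end{thebibliography}

\end{document}
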